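# A short proof of the logarithmic Fulton–MacPherson theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mok constructed a simple normal crossings compactification of the configuration space of $X\setminus D$, carrying a flat family of stable degenerations and stratified by planted forests. We reprove this, for the same spaces, by an induction whose step is one blow-up of the base followed by one blow-up of the family. The same induction gives her logarithmically smooth degeneration of the Fulton–MacPherson space.

## 1. Introduction

We work over an algebraically closed field $k$ of any characteristic. Points are closed points, varieties are integral, and $[n]=\{1,\dots,n\}$.

**Known results.** Let $D$ be a simple normal crossings (snc) divisor on a smooth projective variety $X$. Fulton and MacPherson [FM] compactified $\mathrm{Conf}_n(X\setminus D)$ when $D=\emptyset$. Kim and Sato [KS] treated smooth $D$, using Li's theory of wonderful compactifications [L]. Abramovich–Fantechi [AF] and Routis [R] treated degenerations with two components. The general results, Theorems A and B below, are due to Mok [M], and hers is the only proof I know of.

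Mok builds a stack of expansions from Artin fans by weak semistable reduction. She identifies the diagonals using fine and saturated fibre products and a blow-up description that rests on [KS]. Normal crossings then come from [L] and [FM]. Flatness and the shape of the fibres need separate arguments.

**What is new.** Our proof uses none of this machinery, and it does not assume the Fulton–MacPherson theorem. It rests on one property of a pointed family:

> The differences between colliding sections are local coordinates on the base, independent of the boundary.

Mok's family of grid expansions has this property by inspection (Lemma 3). The property survives the creation of one bubble (Lemma 1). That single computation gives normal crossings, flatness, the fibres, stability and the strata together. The proof of the main theorem occupies §§3–4.

The outside inputs are basic properties of blow-ups, the definition of a toroidal modification, and Kato's criterion for log smoothness.

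Blowing up base and family in stages is familiar from weighted pointed curves [H, MM, KM]. Related inductions for weighted Fulton–MacPherson spaces appear in [R, P]. Describing the diagonals by equalities of sections is an idea from [KS].

## 2. Definitions and the main theorem

**Toroidal modifications.** A subdivision of the cone complex of a toroidal variety, such as an snc pair, defines a proper birational modification [KKMS, Ch. II]. It is an isomorphism off the boundary and is locally pulled back from a toric modification. The chart of a cone is obtained by adjoining the monomials whose order is nonnegative on that cone.

**Kato's criterion** [K, Theorem 3.5]. Let $V'\to V$ be a toric morphism whose map of character lattices is injective with torsion-free cokernel. If $Q\to V$ and $Y\to Q\times_VV'$ are smooth, then $Y\to Q$ is log smooth with respect to the preimages of the toric boundaries.

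**Grid expansions.** Let $\dim X=d\ge1$ and $D=D_1+\dots+D_r$. As in [M], intersections of the $D_a$ are assumed connected. Let $\Sigma\subset\mathbb R^r_{\ge0}$ be the union of the faces $\mathbb R^A_{\ge0}$ with $\bigcap_{a\in A}D_a\neq\emptyset$.

A tuple $u=(u_1,\dots,u_n)\in\Sigma^n$ cuts $\Sigma$ into a grid along the hyperplanes $x_a=u_{i,a}$. Its *type* records, for each $a$, the weak ordering of $0,u_{1,a},\dots,u_{n,a}$. We represent a type by the unique tuple $m$ in which, for each $a$, the nonzero $m_{i,a}$ take exactly the values $1,\dots,\ell_a$ for some $\ell_a\geq 0$.

The cone over the grid of $m$ defines a toroidal modification of $X\times\mathbb A^1$. Its fibre over $0$ is the *grid expansion* $X_m$, whose components correspond to the vertices of the grid. The *interior* of a component is its open stratum. An $n$-pointed $X_m$ is *stable* if the $i$-th point lies in the interior of the component $m_i$.

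**Bubbles.** To *attach a bubble* at a smooth point $x$ of $Y$ is to replace $Y$ by
$$\mathrm{Bl}_xY\ \cup_{\mathbb P(T_xY)}\ \mathbb P(T_xY\oplus k).$$
A *stable FM degeneration* of an $n$-pointed $Y$ is obtained by attaching bubbles repeatedly and lifting the marked points to distinct smooth points. Each bubble must carry at least three markings, counting marked points and intersections with other components. When $Y$ is a stable pointed $X_m$, the result is a *stable $n$-pointed FM grid expansion*.

Its *type*, a planted forest, consists of $m$ and the dual rooted trees of the bubbles. Record each bubble by the set of labels on it or on its descendants. These sets form a *nest* $\mathcal N$: subsets of $[n]$ of size at least $2$, any two nested or disjoint. So types are pairs $(m,\mathcal N)$ with $i\mapsto m_i$ constant on each member of $\mathcal N$.

**Mok's spaces.** Let $P=P_n$ be the toroidal modification of $X^n$ given by subdividing $\Sigma^n$ by type. Put $\mathcal X=P_{n+1}$. The projection $\mathcal X\to P$ has sections $s_i$ extending $x_{n+1}=x_i$. For $|S|\ge2$, let $\Delta_S\subset P$ be the strict transform of the $S$-diagonal. The recipe of [M, §3.2] is as follows.

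$(*)$ Blow up the $\Delta_S$ in order of increasing $\max S$ and, for equal maxima, decreasing $|S|$. Use dominant transforms: a subvariety contained in the centre is replaced by its preimage, and any other by its strict transform. This gives $\mathrm{FM}_n(X|D)$, with exceptional divisors $E_S$.

$(**)$ In $\mathrm{FM}_n(X|D)\times_P\mathcal X$, blow up the strict transforms of the $s_i(E_S)$, where $i\in S$, in order of decreasing $|S|$. This gives $\mathrm{FM}_n(X|D)^+$.

**Theorem A** ([M, Theorems 1 and 3.3.1]). *Write $M=\mathrm{FM}_n(X|D)$ and $M^+=\mathrm{FM}_n(X|D)^+$.*

1. *$M$ is a smooth compactification of $\mathrm{Conf}_n(X\setminus D)$ with snc boundary. The boundary consists of the $E_S$ and of divisors $B_{a,S}$, for $1\le a\le r$ and $\emptyset\ne S\subset[n]$.*
2. *$M^+\to M$ is flat and log smooth, with $n$ disjoint sections in its smooth locus. Its fibres are stable $n$-pointed FM grid expansions.*
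3. *A point whose fibre has type $(m,\mathcal N)$ lies on exactly the divisors*
$$B_{a,\{i\,:\,m_{i,a}\ge j\}}\quad(1\le j\le\ell_a),\qquad E_S\quad(S\in\mathcal N).$$
*Every type occurs. So the loci of constant type are the strata of the snc pair, and they have codimension $\sum_a\ell_a+|\mathcal N|$.*

In (2), the boundary of $M^+$ is the union of the preimages of $D$ and of the boundary of $M$.

## 3. Separating sections

A *pointed family* consists of a flat proper morphism of varieties $\mathcal Y\to Q$, a closed subset $\partial\subset Q$, and sections $s_1,\dots,s_n$. We require the morphism to be smooth of relative dimension $d$ along the sections.

For $\emptyset\neq T\subset[n]$, let $J_T\subset\mathcal O_{\mathcal Y}$ be the sum of the ideals of the sections in $T$. Let $I_T\subset\mathcal O_Q$ be its pullback along any one of them. Then $I_T$ cuts out the scheme $\delta_T$ where these sections agree.

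The *clusters* at $p\in Q$ are the classes of the relation $s_i(p)=s_j(p)$ on $[n]$. In each cluster choose a *leader* $c$, and choose fibre coordinates $z=(z_1,\dots,z_d)$ near $s_c(p)$. This means that $z$ defines an étale map to $Q\times\mathbb A^d$. For $i$ in the cluster put
$$y_i=z\circ s_i-z\circ s_c .$$
If $T$ lies in one cluster, then $I_T=(y_i-y_j:i,j\in T)$ near $p$. Otherwise $I_T$ is the unit ideal there. Let $y$ be the list of all components of the $y_i$ with $i$ not a leader, and let $N$ be its length.

**Definition.** The family is *transverse* if near each $p$ there is a *chart* $\varphi:Q\to V$ with the following properties: $V$ is an affine toric variety, $\partial$ is the preimage of its boundary, and
$$(\varphi,y):Q\to V\times\mathbb A^N\quad\text{is smooth at }p.$$

The choices of leaders and of $z$ do not matter, since the $N$ functions $y$ always generate the same ideal. In a transverse family each $\delta_T$ is locally smooth over $V$. So it is reduced and has no component in $\partial$. For Theorem A, $V$ will always be an affine space.

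**Lemma 1 (one bubble).** *Take a transverse family and a set $S$ with $|S|\ge2$ such that $\delta_T=\emptyset$ for all $T\supsetneq S$. Let $Q'=\mathrm{Bl}_{\delta_S}Q$, with exceptional divisor $E$. Let $\partial'$ be the union of $E$ and the preimage of $\partial$. Let $\mathcal Y'$ be the blow-up of $\mathcal Y\times_QQ'$ along $s_i(E)$, for any $i\in S$.*

*Then the sections lift, and $\mathcal Y'\to Q'$ is a transverse family. Moreover, let $q\in E$ lie over $p$, and let $e$ be a local equation of $E$.*

(a) *If $\varphi$ is a chart at $p$, then $(\varphi,e)$ is a chart at $q$.*

(b) *The fibre $\mathcal Y'_q$ is $\mathcal Y_p$ with a bubble attached at $s_i(p)$, $i\in S$. Along the bubble, $\mathcal Y'$ is locally smooth over $Q'$ or over $\{\xi\eta=e\}\subset Q'\times\mathbb A^2$.*

(c) *The sections in $S$ land on the bubble and form at least two clusters, so $\delta'_S=\emptyset$. Every partition of $S$ into at least two blocks occurs for some $q$ over $p$.*

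(d) *The centre $s_i(E)$ is cut out by $J_S$. For every $T$, the pullbacks of $I_T$ and $J_T$ are $I'_T$ and $J'_T$ times invertible ideals.*

*Proof.* Nothing changes away from $\delta_S$, so we work near $q$. By hypothesis, $S$ is a whole cluster at $p$. Let $c$ be its leader, and translate $z$ so that $z\circ s_c=0$.

*The base.* The centre $\delta_S$ is cut out by the coordinates $y_i$, $i\in S\setminus\{c\}$. So near $q$ we may take $e$ to be a component of some $y_b$, $b\in S$, and write
$$y_i=e\,y'_i\qquad(i\in S).$$
Here $y'_c=0$, and one component of $y'_b$ equals $1$. By the usual chart of a blow-up, the following map is smooth at $q$:
$$\big(\varphi,\ e,\ \text{the other components of }y'_b,\ (y'_i)_{i\in S\setminus\{b,c\}},\ (y_j)_{j\notin S\text{ not a leader}}\big).\tag{1}$$

*The family.* The ideal $J_S$ becomes $(z-ey'_i:i\in S)=(z,e)$, the ideal of $s_c(E)$. The map $(z,e)$ is smooth. So near the centre, $\mathcal Y'$ is the pullback of $\mathrm{Bl}_0(\mathbb A^d\times\mathbb A^1)$.

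One chart of this blow-up is smooth over $Q'$, with fibre coordinates $z'=z/e$. The others have coordinates $\xi=z_\alpha$, $\eta=e/z_\alpha$ and $z_\beta/z_\alpha$ for $\beta\neq\alpha$, with the single relation $\xi\eta=e$. Hence $\mathcal Y'\to Q'$ is flat. Its fibre over $q$ is $\mathrm{Bl}_{s_c(p)}\mathcal Y_p$, crossing the exceptional $\mathbb P^d$ normally along the hyperplane at infinity. This proves (b).

*The sections.* Sections outside $S$ miss the centre. For $i\in S$, the section $s_i$ lifts to the first chart, with
$$z'\circ s'_i=y'_i .$$
Since $y'_b(q)\ne0=y'_c(q)$, the labels $b$ and $c$ lie in different clusters at $q$. As $q$ ranges over the fibre of $E$, the tuple $(y'_i(q))_{i\in S\setminus\{c\}}$ takes every nonzero value up to scale. This proves (c).

*Transversality.* Choose $b$ and $c$ as the leaders of their new clusters. For each $i\in S$ that is not a leader at $q$, replace $y'_i$ in (1) by $y'_i-y'_{\mathrm{leader}(i)}$. This is a triangular change of coordinates, so the map stays smooth. Its entries now include $\varphi$, $e$ and all the new differences. This proves transversality and (a).

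*The ideals.* Let $F$ be the exceptional divisor of $\mathcal Y'$. For $i\in S$, the ideal $J_{\{i\}}$ pulls back to $\mathcal O(-F)J'_{\{i\}}$. Indeed, after translating $z$ by $y_i$, it is the ideal of the axis $z=0$ in $\mathbb A^d\times\mathbb A^1$.

Hence $J_T$ pulls back to $\mathcal O(-F)J'_T$ if $T\subset S$. Otherwise $J_T$ is the unit ideal near the centre, and it pulls back to $J'_T$. Restricting to a section gives the claim for $I_T$. ∎

Now take a transverse family $\mathcal X\to P$ with every $\delta_S$ irreducible. Apply Lemma 1 to all $S$ with $|S|\ge2$, in order of decreasing size. Its hypothesis holds each time, because $\delta_T$ stays empty after step $T$. Call the result $M^+\to M$, and let $E_S\subset M$ be the pullback of the exceptional divisor of step $S$.

**Proposition 2.** *Let $q\in M$ lie over $p\in P$, and put $\mathcal N=\{S:q\in E_S\}$.*

1. *The complement of the boundary of $M$ is $P\setminus(\partial\cup\bigcup_S\delta_S)$. A chart at $p$, together with equations of the $E_S$ through $q$, gives a smooth map to $V\times\mathbb A^{\mathcal N}$ near $q$.*
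2. *$M^+\to M$ is flat, with disjoint sections in its smooth locus. The fibre over $q$ is a stable FM degeneration of $\mathcal X_p$ with nest $\mathcal N$. Every nest whose maximal members are the clusters of size at least $2$ at $p$ occurs for some $q$ over $p$.*
3. *$M$ and $M^+$ are the spaces given by $(*)$ and $(**)$, with $\Delta_S=\delta_S$.*

*Proof.* (1) This follows from Lemma 1(a) by induction.

(2) The final family is a pointed family with every $\delta_S$ empty, which gives the first sentence. Now follow the images of $q$ through the construction. Step $S$ changes the fibre exactly when $S$ is a cluster at that time, that is, when $q\in E_S$. It then attaches a bubble and splits $S$ into at least two clusters on it. Each of these is a single marked point or receives its own bubble later. So the final fibre is stable, with nest $\mathcal N$. By Lemma 1(c), each splitting can be prescribed.

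(3) This part only compares two orders of blowing up. Until step $S$, the scheme $\delta_S$ has no component in the boundary, so it remains irreducible. Together with (1), this shows that $E_S$ is a prime divisor. It is the only one whose image in $P$ is $\delta_S$.

Each blow-up of the family in Lemma 1 is locally pulled back along $(z,e)$. By (1), this map stays smooth after base change to $M$, so the blow-up commutes with that base change. Thus $M^+$ is obtained from $M\times_P\mathcal X$ by blowing up the images of the $E_S$ under the lifted sections. Earlier blow-ups are trivial over the generic point of $E_S$. So these centres are the strict transforms in $(**)$.

Blowing up ideals in succession is blowing up their product, and invertible factors do not matter. Lemma 1(d) therefore gives
$$M=\mathrm{Bl}_{\prod I_S}P,\qquad M^+=\mathrm{Bl}_{\prod J_S}(M\times_P\mathcal X),\tag{2}$$
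with products over $|S|\ge2$.

It remains to show that $(*)$ also gives $\mathrm{Bl}_{\prod I_S}P$. Blow-ups and dominant transforms commute with smooth pullback. Locally, the $\delta_S$ are pulled back along $y$ from the diagonals of $\prod_C\big((\mathbb A^d)^C/\mathbb A^d\big)$, where $C$ runs over the clusters. So it suffices to treat $P=(\mathbb A^d)^n$ and $\mathcal X=P\times\mathbb A^d$. This is an open part of the transverse family $P\times\mathbb P^d$. We prove the claim there by induction on $n$, along with smoothness of the centres. The case $n=1$ is empty.

For $n+1$ points, the subsets of $[n]$ come first in $(*)$. By induction they produce $M\times\mathbb A^d$. The remaining diagonals are the graphs $s_i(\delta_T)$ with $i\in T\subset[n]$, and their ideals are the $J_T$. The dominant transform of such a graph is the graph over the dominant transform of $\delta_T$. This is $s_i(E_T)$, or the whole section if $T=\{i\}$.

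So the remaining steps of $(*)$ construct $M^+$ and then blow up its sections, and all centres are smooth. By (2) and Lemma 1(d), the result is the blow-up of the product of all the $I_S$ and all the $J_T$. These are the ideals of all diagonals of $(\mathbb A^d)^{n+1}$. ∎

## 4. Proof of Theorem A

Return to the family $\mathcal X\to P$ of §2, with $\partial=P\setminus(X\setminus D)^n$. A point of $P$ has *type* $m$ if it lies in the stratum of the cone of $m$. Let $B_{a,S}$ be the divisor of the ray on which $u_{i,a}=1$ for $i\in S$ and all other coordinates vanish.

**Lemma 3.** *The family $\mathcal X\to P$ is transverse. At a point $p$ of type $m$, equations $t_{a,j}$ of the divisors $B_{a,\{i:m_{i,a}\ge j\}}$ form a chart, and $\mathcal X_p$ is a stable pointed $X_m$. Every partition of $[n]$ on whose blocks $m_i$ is constant is the set of clusters at some point of type $m$.*

*Proof.* Let $p$ lie over $(x_1,\dots,x_n)$. At each $x_i$ choose local coordinates consisting of equations $f_a$ of the $D_a$ through $x_i$ and further functions $w$. Use the same coordinates at equal points. A subscript $i$ denotes pullback from the $i$-th factor.

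*The base.* For each $a$, list the indices with $m_{i,a}>0$ as $i_1,i_2,\dots$, in any order in which $m_{i,a}$ is nondecreasing. These lists specify a cone containing $m$. In its chart, the coordinates $f_{a,i_1},f_{a,i_2},\dots$ are replaced by
$$f_{a,i_1},\quad f_{a,i_2}/f_{a,i_1},\quad f_{a,i_3}/f_{a,i_2},\quad\dots\tag{3}$$
So $P$ is smooth. The functions (3) that vanish at $p$ are those at which $m_{i,a}$ jumps, including the first. These are $t_{a,1},\dots,t_{a,\ell_a}$, and the product of all the $t_{a,j}$ cuts out $\partial$ near $p$. Put $\tau_{a,j}=t_{a,1}\cdots t_{a,j}$. Then $f_{a,i}$ is a unit times $\tau_{a,m_{i,a}}$.

*The family.* A type for $n+1$ points arises by inserting one more entry in each ordering. So over a neighbourhood $U$ of $p$, the charts of $\mathcal X\to U\times X$ are obtained by choosing levels $0\le j_a\le\ell_a$ and replacing each local coordinate $f_a$ of $X$ by
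$$\xi_a=f_a/\tau_{a,j_a},\qquad\eta_a=\tau_{a,j_a+1}/f_a,\qquad\text{subject to }\ \xi_a\eta_a=t_{a,j_a+1}.\tag{4}$$
If $j_a=\ell_a$, omit $\eta_a$ and the relation. These equations show that $\mathcal X\to P$ is flat.

They also show that $\mathcal X|_U$ is pulled back along $(t_{a,j})$ from the modification of $X\times\mathbb A^{\sum\ell_a}$ defined by the same formulas. Restrict that modification to the line on which all $t_{a,j}$ are equal. Then (4) becomes the chart of the cone over the box $\prod_a[j_a,j_a+1]$, where $\ell_a+1$ is read as $\infty$. Hence $\mathcal X_p=X_m$.

The section $s_i$ lies in the chart $j_a=m_{i,a}$, and each $\xi_a\circ s_i$ is a unit. So $s_i(p)$ is in the interior of the component $m_i$. The family is smooth there, with fibre coordinates $z=(\xi_a,w)$.

*Transversality.* Members of a cluster have the same $x_i$ and the same $m_i$. We may therefore choose the lists so that each cluster is consecutive, with its leader $c$ first. Up to units, the components of $y_i$ are
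$$f_{a,i}/f_{a,c}-1\qquad\text{and}\qquad w_i-w_c .$$
Replace each $f_{a,i}/f_{a,c}$ by the ratio in (3) with numerator $f_{a,i}$. This does not change the ideal these functions generate. The resulting functions and the $t_{a,j}$ are part of a coordinate system on $P$, as required.

*Existence.* Given $m$, choose $x_i$, depending only on $m_i$, on exactly those $D_a$ with $m_{i,a}>0$. Let $p$ be the point above $(x_i)$ where the functions (3) are $0$ at the jumps and $1$ elsewhere. Its clusters are the level sets of $i\mapsto m_i$.

On the stratum of $p$, the map $y$ is smooth at $p$, so its image contains an open neighbourhood of $0$. The tuples with a prescribed pattern of coincidences form a dense open subset of a linear subspace, so they meet this neighbourhood. Thus every finer partition occurs as well. ∎

*Proof of Theorem A.* By Lemma 3, $\delta_S$ is reduced and has no component in $\partial$. Off $\partial$ it is the diagonal. So $\delta_S=\Delta_S$, and Proposition 2 applies to Mok's spaces, with $V$ an affine space. We write $B_{a,S}$ also for its pullback to $M$.

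Proposition 2(1) gives part (1). Proposition 2(2) and Lemma 3 give parts (2) and (3), except for log smoothness. In (3), the divisors determine the type, since $m_{i,a}$ is the number of $B_{a,S}$ through the point with $i\in S$.

Finally, by (4) and Lemma 1(b), $M^+$ is locally smooth over
$$\{\xi_1\eta_1=e_1,\ \dots,\ \xi_g\eta_g=e_g\}\subset M\times\mathbb A^{2g}\times\mathbb A^{g'}.$$
Here the $e_j$ are equations of distinct boundary divisors of $M$. The rest of the boundary of $M^+$ is given by the coordinate hyperplanes of $\mathbb A^{g'}$. Kato's criterion applies. ∎

## 5. Degenerations

Proposition 2 also gives Mok's second theorem. Only Lemma 3 has to be replaced.

Let $W\to B$ be a proper morphism from a smooth variety to a smooth curve. Assume that away from $0\in B$ it is smooth with connected fibres of dimension $d$. Assume that $W_0=Y_1+\dots+Y_r$ is reduced and snc, with connected intersections. Let $\Sigma\subset\mathbb R^r_{\ge0}$ be its cone complex, and put $|x|=\sum x_a$. We recall the construction of [M, §§4–5].

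A tuple $u\in\Sigma^n$ with $|u_1|=\dots=|u_n|=H$ cuts the slice $\{x\in\Sigma:|x|=H\}$ along the hyperplanes $x_a=u_{i,a}$. Put $u_0=0$. Each cell is described by the signs of the $x_a-u_{i,a}$, $0\le i\le n$. The *type* of $u$ records which sign vectors occur and which belong to the $u_i$.

Whether a box meets the slice depends only on the sums of its lower and upper bounds. So the type is equivalent to the signs of the linear forms
$$u_{i,a}-u_{i',a}\qquad\text{and}\qquad H-\sum_{a\in A}u_{i_a,a}\qquad(\mathbb R^A_{\ge0}\subset\Sigma,\ \ 0\le i,i',i_a\le n).\tag{5}$$
Hence the types form a cone complex $\Pi$. Its rays are the *rigid types*. Subdividing the pairs $(x,u)$ by the type of $u$ and the sign vector of $x$ gives a complex $\Pi^+$.

Choose $h$ such that every ray of $\Pi$ has an integral point with $H=h$; Mok's $h_{\rm tot}$ is such a number. Shrink $B$ around $0$ and, as in [M], make the base change that extracts an $h$-th root $t$ of a local parameter. Then $W$ has local coordinates $f_a$ ($a\in A$) and $w$, with the single relation $\prod f_a=t^h$. The lattice points are now the integral points with $h\mid H$, and $t$ has order $H/h$.

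The complexes $\Pi$ and $\Pi^+$ define toroidal modifications $P$ of $W^n_B$ and $\mathcal X$ of $W^{n+1}_B$. Applying $(*)$ and $(**)$ to $\mathcal X\to P$ defines $M=\mathrm{FM}_n(W/B)$ and $M^+$.

For a lattice point $u$, the cone over its subdivided slice defines a modification $W_u$ of the base change of $W$ by $t=\varepsilon^{H/h}$. Its special fibre is the *expansion* defined by $u$. Write $Y_v^\circ$ for the interior of its component at a vertex $v$.

**Theorem B** ([M, Theorems 2 and 3(1)]).

1. *$M\to B$ is proper, flat and log smooth, with reduced fibres. Its fibre over $b\ne0$ is $\mathrm{FM}_n(W_b)$.*
2. *$M^+\to M$ is flat and log smooth, with $n$ disjoint sections in its smooth locus. Each fibre is a stable FM degeneration of some $W_b$ with $b\ne0$, or of the expansion defined by some $u$, with $i$-th point in $Y^\circ_{u_i}$.*
3. *The components of $M_0$ correspond to the rigid types. The component of the ray through $u$ has the dense open subset $\prod_v\mathrm{Conf}_{\{i:u_i=v\}}(Y_v^\circ)$.*

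*Proof.* Over $B\setminus\{0\}$, the family is $W^{n+1}_B\to W^n_B$. It is transverse, with chart $t$ and $V=\mathbb G_m$. So let $p\in P$ lie over $0$, in the stratum of a cone $\tau$. Write $V_\tau$ for the affine toric variety of $\tau$.

*Flatness.* Let $\sigma\in\Pi^+$ lie over $\tau$, and let $\sigma_u\subset\mathbb R^A$ be its closed cell over $u$. The monomials of its chart have the form $f^\mu\chi$. Here $\chi$ is a monomial from the base, and $\mu$ runs over representatives of $\mathbb Z^A/\mathbb Z(1,\dots,1)$.

At a vertex of $\sigma_u$, all coordinates but at most one equal some $u_{i,a}$. The last is determined by $|x|=H$. The set of sign vectors is constant on the relative interior of $\tau$. So the same formulas give the vertices for all such $u$, with the same tangent cones. Hence $\min_{\sigma_u}\mu$ is an integral linear function of $u$. It is therefore the order of a monomial $\chi_\mu$.

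Now $f^\mu\chi$ is nonnegative on $\sigma$ exactly when $\chi_\mu\chi$ is nonnegative on $\tau$. Thus $k[V_\sigma]$ is free over $k[V_\tau]$, with basis $f^\mu/\chi_\mu$. Locally $\mathcal X$ is smooth over $P\times_{V_\tau}V_\sigma$, so it is flat over $P$.

*Fibres.* Take a lattice point $u$ in the relative interior of $\tau$. Choose an arc $\operatorname{Spec}k[[\varepsilon]]\to P$ centred at $p$, along which monomials have the orders given by $u$ and $t=\varepsilon^{H/h}$. Such an arc is obtained by lifting a translate of the one-parameter subgroup $u$.

Along the arc, the basis above becomes $f^\mu\varepsilon^{-\min_{\sigma_u}\mu}$ up to units. These monomials give the charts of $W_u$. So $\mathcal X_p$ is the expansion defined by $u$.

*Transversality.* The point $s_i(p)$ lies in the stratum of the cone $x=u_i$, and hence in $Y^\circ_{u_i}$. On this cone $\chi_\mu=f_i^\mu$. So the family is smooth there, with fibre coordinates $w$ and $f_a/f_{a,i}$, one index $a$ being omitted.

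If $i$ has leader $c$, then $u_i=u_c$ on $\tau$, and
$$y_i=(f_{a,i}/f_{a,c}-1,\ w_i-w_c).$$
The ratios occurring in $y$ have order zero on $\tau$. They form a basis of a complement to the lattice generated by $t$ and the leaders' $f_{a,c}$. Hence $V_\tau=V\times(\text{torus})$, where these ratios are coordinates on the torus and $t$ is a monomial on $V$. This proves transversality.

*Conclusion.* As before, $\delta_S=\Delta_S$, so Proposition 2 applies. It gives (2), with log smoothness following from Kato's criterion for $V_\sigma\to V_\tau$ and for the charts of Lemma 1(b).

It also shows that $M$ is locally smooth over $V\times\mathbb A^{\mathcal N}$. By the choice of $h$, the monomial $t$ vanishes to order one on every toric divisor of the normal variety $V$. So $M_0$ is reduced, and $M\to B$ is log smooth by Kato's criterion. It is proper by construction, and flat because $M$ is a variety dominating a smooth curve.

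Over $b\ne0$, all centres are cut out by coordinates independent of $t$. The blow-ups therefore commute with restriction to the fibre and give $\mathrm{FM}_n(W_b)$. This proves (1).

The same local model shows that no component of $M_0$ lies in an $E_S$. So the components of $M_0$ correspond to those of $P_0$. The chart of a ray with primitive generator $u$ is obtained by adjoining $(f_{a,i}/t^{u_{i,a}})^{\pm1}$ for each $i$ separately. Its stratum is therefore the irreducible variety $\prod_iY^\circ_{u_i}$. Removing the diagonals gives (3). ∎

**Remark 1.** Theorem B(2) is stated fibrewise, while [M] also describes pullbacks along sections of $M\to B$. Our charts give these too. Along such a section, $\mathcal X$ pulls back to some $W_u$. Each step of Lemma 1 then attaches a bubble along a section if $e$ vanishes identically. Otherwise it blows up the ideal $(z,e)$, which is a reduced point where $e$ has a simple zero.

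**Remark 2.** By Theorem B(3), each component of $M_0$ is birational to a product of configuration spaces. Theorem 3(2) of [M] asserts further that this map extends to a morphism to the product of their logarithmic compactifications. I do not prove that assertion, and for the complex $\Pi$ above it can fail.

Take $\Sigma=\mathbb R^3_{\ge0}$, $n=2$, $H=1$ and
$$u_1=(\tfrac12+\alpha,\ \tfrac12-\alpha,\ 0),\qquad u_2=(\tfrac12+\beta,\ 0,\ \tfrac12-\beta).$$
The point $\alpha=\beta=0$ is a rigid type $\rho$. The signs of (5) are constant for $|\alpha|<\beta<\frac14$, so these tuples lie in one cone $\tau\supset\rho$.

On the component of $\rho$, the monomial $f_{1,1}/t^{h/2}$ is the fibre coordinate of the first point in a $\mathbb P^1$-bundle over $(Y_1\cap Y_2)\setminus Y_3$. Its order is $\alpha$, which takes both signs on $\tau$. So the natural birational map is undefined along the stratum of $\tau$, and a further subdivision is needed. This does not affect Theorems A and B.
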